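# CHARACTERISTIC FUNCTIONS OF MATRIX ARGUMENT AND NONEXISTENCE OF FINITE REALIZATION FORMULAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct scalar rational inner functions on the ball of $m\times m$ matrices, $m\ge2$, that are not characteristic functions of colligations. This disproves a conjecture of Neretin. We show that the conjecture stays false if the matrix argument is supplemented by any finite collection of contractive holomorphic matrix functions. The argument also excludes finite realization formulas for bounded holomorphic functions on the tridisc, and on every bounded symmetric domain other than the disc, the bidisc and the Euclidean ball in $\mathbb C^2$.

---

Let $\mathrm B_m$ be the set of complex $m\times m$ matrices of operator norm $<1$. A rational holomorphic map $\mathrm B_m\to\mathrm B_l$ is *inner* if its values on $\mathrm U(m)$ are unitary almost everywhere.

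Let $D\subset\mathbb C^n$ be the open unit ball of a norm, and let $\Phi:D\to\mathrm B_p$ be holomorphic. Take a Hilbert space $K$ and a contraction
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\quad\text{in}\quad \mathbb C\oplus(\mathbb C^p\otimes K).$$
Put $\widetilde\Phi=\Phi\otimes1_K$. We call
$$\Theta(z)=a+b\,\widetilde\Phi(z)\bigl(1-d\,\widetilde\Phi(z)\bigr)^{-1}c\tag{0.1}$$
a *$\Phi$-characteristic function*. If $D=\mathrm B_m$ and $\Phi(S)=S$, we say simply *characteristic function*. Replacing the summand $\mathbb C$ by $\mathbb C^l$ gives the matrix-valued version. For $m=1$ these are the functions of Livšic, and every rational inner function has this form.

Neretin [11] studied characteristic functions of finite unitary matrices $g$ for arbitrary $m$. They are rational and inner, and he proved that they are closed under direct sums, products, compositions and other natural operations. He conjectured that *every rational inner function on $\mathrm B_m$ is a characteristic function*. (I quote the conjecture from memory; the italicized statement is the one refuted here.)

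Denote by $C(S)=(C_{ij})$ the matrix of cofactors of $S=(s_{ij})$.

**Proposition 0.1.** *For $m\ge2$, the function*
$$\frac{3s_{11}s_{12}+2\det(S)^2}{2+3C_{11}C_{12}}\tag{0.2}$$
*is inner on $\mathrm B_m$ and is not a characteristic function.*

**Remark.** This is a short step from known facts. A rational inner function has a finite unitary realization exactly when it lies in the Schur–Agler class [8]. The obstruction in (0.2) is the one Drury [5] found on the Euclidean ball. □

One can try to repair the conjecture by adding further functions to the argument $S$, for instance the transpose $S^t$ or the function (0.2). A finite collection of functions amounts to a single $\Phi$, their direct sum. Our main result is that no such repair is possible.

Let $\mathcal H_N$ be the space of homogeneous polynomials of degree $N$ on $\mathbb C^n$, with the norm $\|f\|=\max_{\overline D}|f|$. By $\bar f$ we denote the polynomial with conjugate coefficients.

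**Theorem 0.2.** *Let $m\ge2$. For every $p$ and every holomorphic $\Phi:\mathrm B_m\to\mathrm B_p$ there is $f\in\mathcal H_4$ with $\|f\|<1$ such that the rational inner function*
$$\frac{f(S)+\det(S)^4}{1+\bar f(C(S))}$$
*is not $\Phi$-characteristic.*

The same holds on other symmetric domains. We take them in the Harish-Chandra realization, in which they are unit balls of norms.

**Theorem 0.3.** *Let $D$ be a bounded symmetric domain other than the disc, the bidisc and the Euclidean ball in $\mathbb C^2$. There is $N\le18$ with the following property. For every $p$ and every holomorphic $\Phi:D\to\mathrm B_p$ there is $f\in\mathcal H_N$ with $\|f\|<1$ such that no $\Phi$-characteristic function has the form $f(z)+O(|z|^{N+1})$.*

**Remark.** On the disc and the bidisc, every holomorphic function bounded by $1$ has the form (0.1), with $\Phi=z$ and $\Phi=\operatorname{diag}(z_1,z_2)$ respectively (Agler [1]). So these two exceptions are necessary. I have not been able to decide the case of the Euclidean ball in $\mathbb C^2$. □

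**Remark.** The summands of $\Phi$ are called *test functions*. The theory of the formula (0.1) is developed in [2], [3], [4]. The examples of Varopoulos [15] for the tridisc and of Drury [5] for the ball show that the standard choice of $\Phi$ is insufficient. Theorem 0.3 excludes all finite choices, with no assumption on the boundary behavior of $\Phi$. As far as I know, this was not known even for the tridisc. □

In Section 1 we construct the inner functions and prove Proposition 0.1. In Section 2 we show that Taylor polynomials of $\Phi$-characteristic functions are described by a linear matrix inequality with auxiliary variables. In Section 3 we show that the unit ball of $\mathcal H_N$ has no such description. This rests on Scheiderer's theorem [14] about nonnegative forms. Fawzi [7] earlier used Scheiderer's method in a similar spirit to rule out finite criteria for separability of quantum states. Section 4 gives a consequence for von Neumann's inequality.

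## 1. INNER FUNCTIONS WITH A PRESCRIBED LOWEST TERM

### 1.1. The Construction

We adapt a formula used by Rudin for polydiscs ([13], Chapter 5; see also [9]). Recall that a function holomorphic near $\overline{\mathrm B}_m$ attains its maximal modulus over $\overline{\mathrm B}_m$ on $\mathrm U(m)$.

**Lemma 1.1.** *Let $D=\mathrm B_m$, $m\ge2$, $N\ge1$, and let $f\in\mathcal H_N$ satisfy $\|f\|<1$. Then*
$$\Theta_f(S)=\frac{f(S)+\det(S)^N}{1+\bar f(C(S))}$$
*is holomorphic near $\overline{\mathrm B}_m$, is inner, and equals $f(S)+O(\|S\|^{N+1})$.*

**Proof.** For unitary $S$ we have $C(S)=\det(S)\,\overline S$. Hence
$$\bar f(C(S))=\det(S)^N\,\overline{f(S)},\qquad S\in\mathrm U(m).$$
So the polynomial $\bar f(C(S))$ has modulus at most $\|f\|<1$ on $\mathrm U(m)$, and therefore on $\overline{\mathrm B}_m$. Thus the denominator has no zeros in $\overline{\mathrm B}_m$.

If $|\delta|=1$, then $|w+\delta|=|1+\delta\bar w|$. Therefore $|\Theta_f|=1$ on $\mathrm U(m)$. Since $\Theta_f(0)=0$, the maximum principle gives $|\Theta_f|<1$ in $\mathrm B_m$.

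Finally, $\det(S)^N$ is homogeneous of degree $mN>N$, and $\bar f(C(S))$ is homogeneous of degree $(m-1)N>0$. This gives the expansion at zero. □

### 1.2. Proof of Proposition 0.1

Take $f=\frac32s_{11}s_{12}$. Since $|s_{11}|^2+|s_{12}|^2\le1$ on $\overline{\mathrm B}_m$, we have $\|f\|\le\frac34$. The function (0.2) is $\Theta_f$, so it is inner. Its Taylor coefficient at $s_{11}s_{12}$ is $\frac32$.

Now consider an arbitrary characteristic function. Identify $\mathbb C^m\otimes K$ with $K^m$, and write $b=(b_i)$, $c=(c_i)$, $d=(d_{ij})$. Put $s_{11}=x$, $s_{12}=y$, and set the other entries of $S$ equal to zero. The quadratic term of (0.1) becomes
$$b\widetilde Sd\widetilde Sc=b_1(x\,d_{11}+y\,d_{21})(x\,c_1+y\,c_2).$$
Its coefficient at $xy$ satisfies
$$|b_1d_{11}c_2+b_1d_{21}c_1|\le\|c_1\|+\|c_2\|\le\sqrt2<\tfrac32.\qquad\square$$

**Remark.** Among matrix-valued functions, the transposition $S\mapsto S^t$ is already a counterexample. A realization would give $b_ic_j=E_{ji}$, where $E_{ji}$ are the matrix units. With $e_i$ the standard basis of $\mathbb C^m$, we would get
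$$m^2=\sum_{i,j}\langle c_je_i,b_i^*e_j\rangle\le\Bigl(\sum_i\|ce_i\|^2\Bigr)^{1/2}\Bigl(\sum_j\|b^*e_j\|^2\Bigr)^{1/2}\le m.\qquad\square$$

## 2. TAYLOR POLYNOMIALS OF CHARACTERISTIC FUNCTIONS

### 2.1. Spectrahedral Shadows

A subset of a finite-dimensional real vector space is a *spectrahedral shadow*, briefly a *shadow*, if it has the form
$$\{x:\ A(x,y)\succeq0\ \text{for some }y\in\mathbb R^k\},$$
where $A$ is a real-affine function with values in Hermitian matrices of a fixed size. Real symmetric matrices give the same class. Complex vector spaces are regarded here as real ones.

Clearly, affine images and affine preimages of shadows are shadows. We use two published results.

**Theorem A** (see [12]). *If $M$ is a shadow, then so is its dual cone $\{\ell:\ell\ge0\text{ on }M\}$. Consequently, the closed convex cone generated by $M$, being the second dual, is a shadow.*

Denote by $P_{n,N}$ the cone of real forms of degree $N$ in $n$ variables that are nonnegative on $\mathbb R^n$.

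**Theorem B** (Scheiderer [14]). *The cones $P_{4,4}$ and $P_{3,6}$ are not shadows.*

For $n\ge3$ the cone $P_{3,6}$ is a linear section of $P_{n,6}$. So $P_{n,6}$ is not a shadow either.

### 2.2. The Linear System

Given (0.1), set $h(z)=(1-d\widetilde\Phi(z))^{-1}c$. This function is holomorphic in $D$, because $\|\Phi(z)\|<1$. It satisfies
$$g\begin{pmatrix}1\\ \widetilde\Phi(z)h(z)\end{pmatrix}=\begin{pmatrix}\Theta(z)\\h(z)\end{pmatrix}.\tag{2.1}$$

**Lemma 2.1.** *If a $\Phi$-characteristic function has the form $f+O(|z|^{N+1})$ with $f\in\mathcal H_N$, then $\|f\|\le1$.*

**Proof.** By (2.1),
$$|\Theta|^2+\|h\|^2\le1+\|\widetilde\Phi h\|^2\le1+\|h\|^2,$$
so $|\Theta|\le1$ in $D$. It remains to note that
$$f(z)=\frac1{2\pi}\int_0^{2\pi}\Theta(e^{i\varphi}z)\,e^{-iN\varphi}\,d\varphi.\qquad\square$$

### 2.3. The Matrix Inequality

Let $\mathcal P_N$ be the algebra of polynomials on $\mathbb C^n$ modulo terms of degree $>N$. We identify its elements with their columns of coefficients. The Taylor polynomial of $\Phi$ at zero acts on $\mathcal P_N^{\,p}$ by multiplication; we write this action as $h\mapsto\Phi h$.

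For $u\in\mathcal P_N$, put $[u]=uu^*$. This is a positive semidefinite matrix indexed by monomials. For $h=(h^1,\dots,h^p)\in\mathcal P_N^{\,p}$, put $[h]=\sum_i[h^i]$.

The entries of $[h]-[\Phi h]$ are sesquilinear in $h$. So there is a real-linear map $\Lambda$, defined on Hermitian matrices of size $p\dim\mathcal P_N$, such that
$$\Lambda(hh^*)=[h]-[\Phi h].$$

Denote by $J_N(\Phi)\subset\mathcal P_N$ the set of Taylor polynomials of order $N$ of all $\Phi$-characteristic functions.

**Proposition 2.2.** *A polynomial $f\in\mathcal P_N$ belongs to $J_N(\Phi)$ if and only if*
$$[1]-[f]-\Lambda(\Gamma)\succeq0\quad\text{for some }\Gamma\succeq0.\tag{2.2}$$
*In particular, $J_N(\Phi)$ is a shadow.*

This is the usual "lurking isometry" argument of [1], applied to Taylor coefficients (compare [6], [3]). We give the proof because our $\Phi$ is arbitrary.

**Proof.** Let $f\in\mathcal P_N$. Let $h$ be a polynomial of degree $\le N$ with values in $\mathbb C^p\otimes K$. Its coefficients involve only a finite-dimensional subspace of $K$. Hence $h=\sum_kh_k\otimes\varepsilon_k$, a finite sum with orthonormal $\varepsilon_k\in K$ and $h_k\in\mathcal P_N^{\,p}$. Put $\Gamma=\sum_kh_kh_k^*$. Every $\Gamma\succeq0$ arises in this way for a suitable $K$.

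For $|\alpha|\le N$, let $u_\alpha$ and $v_\alpha$ be the coefficients of $z^\alpha$ in $(1,\widetilde\Phi h)$ and $(f,h)$ respectively. A contraction $g$ with $gu_\alpha=v_\alpha$ for all these $\alpha$ exists if and only if
$$\Bigl\|\sum\lambda_\alpha v_\alpha\Bigr\|\le\Bigl\|\sum\lambda_\alpha u_\alpha\Bigr\|\quad\text{for all }\lambda_\alpha\in\mathbb C.$$
Indeed, under this condition we define $g$ on the span of the $u_\alpha$ and extend it by zero on the orthogonal complement. In terms of Gram matrices, the condition reads
$$[f]+\sum_k[h_k]\preceq[1]+\sum_k[\Phi h_k].$$
This is the inequality in (2.2).

Suppose $f\in J_N(\Phi)$. Comparing Taylor coefficients in (2.1) gives such a contraction, so (2.2) holds.

Conversely, suppose (2.2) holds. We obtain $h$ and a contraction $g$ satisfying
$$a+b\widetilde\Phi h=f+O(|z|^{N+1}),\qquad c+d\widetilde\Phi h=h+O(|z|^{N+1}).$$
The operator $1-d\widetilde\Phi(z)$ has a holomorphic inverse. So the second equation gives $h=(1-d\widetilde\Phi)^{-1}c+O(|z|^{N+1})$. Substituting this into the first equation, we see that the function (0.1) has Taylor polynomial $f$.

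Finally, by the Schur complement, (2.2) is equivalent to the system
$$\Gamma\succeq0,\qquad\begin{pmatrix}[1]-\Lambda(\Gamma)&f\\f^*&1\end{pmatrix}\succeq0,$$
which is real-affine in $(f,\Gamma)$. □

## 3. UNIT BALLS IN SPACES OF FORMS

Call a pair $(D,N)$ *nonrepresentable* if there is no shadow $M\subset\mathcal H_N$ with
$$\{f:\|f\|<1\}\subset M\subset\{f:\|f\|\le1\}.\tag{3.1}$$

### 3.1. Tangent Cones

Let $N\ge1$, and let $Q\in\mathcal H_N$ satisfy $\|Q\|=1$. Put
$$X(Q)=\{z\in\overline D:Q(z)=1\},\qquad \mathcal C(Q)=\{f\in\mathcal H_N:\operatorname{Re}f\ge0\text{ on }X(Q)\}.$$

**Lemma 3.1.** *If $\mathcal C(Q)$ is not a shadow, then $(D,N)$ is nonrepresentable.*

**Proof.** Let $M$ satisfy (3.1). By Theorem A, it is enough to show that $\mathcal C(Q)$ is the closed convex cone generated by $Q-M$. The inclusion $Q-M\subset\mathcal C(Q)$ follows at once from (3.1).

Suppose $\operatorname{Re}f>0$ on $X(Q)$. Then $\operatorname{Re}f>0$ on an open neighborhood $\mathcal O$ of $X(Q)$ in $\overline D$. On the compact set $\overline D\setminus\mathcal O$ we have $\operatorname{Re}Q\le1-\delta$ for some $\delta>0$. Hence, for small $t>0$,
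$$\operatorname{Re}(Q-tf)<1\quad\text{everywhere on }\overline D.$$
Since $\overline D$ is invariant under $z\mapsto e^{i\varphi}z$, the norm of a form equals the maximum of its real part. Thus $\|Q-tf\|<1$, and so $tf\in Q-M$.

An arbitrary $f\in\mathcal C(Q)$ is the limit of the forms $f+\varepsilon Q$, whose real parts are positive on $X(Q)$. □

**Lemma 3.2.** *Let a linear map $\pi$ send $D$ onto $D'$. If $(D',N)$ is nonrepresentable, then so is $(D,N)$.*

**Proof.** The map $f\mapsto f\circ\pi$ is a linear isometric embedding of the spaces of forms. The preimage of a shadow satisfying (3.1) for $D$ would be a shadow satisfying (3.1) for $D'$. □

### 3.2. Domains Containing a Real Sphere

Denote by $|z|$ the Euclidean norm, and by $S^{n-1}$ the unit sphere in $\mathbb R^n\subset\mathbb C^n$.

**Proposition 3.3.** *Suppose that $S^{n-1}\subset\overline D\subset\{|z|\le1\}$.*

a) *If $n\ge3$, then $(D,6)$ is nonrepresentable.*

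b) *If $n=4$, then $(D,4)$ is nonrepresentable.*

**Proof.** For even $N$, take $Q=(z_1^2+\dots+z_n^2)^{N/2}$. On $\overline D$ we have
$$|z_1^2+\dots+z_n^2|\le|z|^2\le1.$$
Equality holds throughout exactly when $z=\omega x$ with $|\omega|=1$ and $x\in S^{n-1}$. Therefore $\|Q\|=1$ and
$$X(Q)=\{\omega x:\ \omega^N=1,\ x\in S^{n-1}\}.$$
At these points $f(\omega x)=f(x)$ for every $f\in\mathcal H_N$. So the forms in $\mathcal C(Q)$ with real coefficients make up precisely the cone $P_{n,N}$. Apply Theorem B and Lemma 3.1. □

The hypothesis holds for the Euclidean ball. It also holds for the Lie ball, whose closure is the convex hull of the points $\omega x$ with $|\omega|=1$, $x\in S^{n-1}$.

**Corollary 3.4.** *For $m\ge2$, the pair $(\mathrm B_m,4)$ is nonrepresentable.*

**Proof.** On $2\times2$ matrices introduce the coordinates
$$S=\begin{pmatrix}z_1+iz_2&z_3+iz_4\\-z_3+iz_4&z_1-iz_2\end{pmatrix}.$$
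The sphere $S^3$ corresponds to $\mathrm{SU}(2)\subset\overline{\mathrm B}_2$. Also $2|z|^2=\operatorname{tr}S^*S\le2$ on $\overline{\mathrm B}_2$. So Proposition 3.3 b) applies to $\mathrm B_2$.

For larger $m$, apply Lemma 3.2 to the map that takes a matrix to its upper left $2\times2$ block. □

### 3.3. Domains Containing a Torus

Let $\mathbb T^3=\{|z_1|=|z_2|=|z_3|=1\}$.

**Proposition 3.5.** *Suppose that $D\subset\mathbb C^3$ and $\mathbb T^3\subset\overline D\subset\{|z|^2\le3\}$. Then $(D,18)$ is nonrepresentable.*

**Proof.** Take $Q=(z_1z_2z_3)^6$. By the inequality of arithmetic and geometric means, $\|Q\|=1$ and
$$X(Q)=\{z\in\mathbb T^3:Q(z)=1\}.$$
On $X(Q)$ write $z_1/z_3=e^{i\varphi}$ and $z_2/z_3=e^{i\psi}$. Every pair $(\varphi,\psi)$ occurs, since we can multiply all coordinates by a common phase.

Let $G(s,t)$ be a real polynomial of degree $\le6$. Substitute $s=\tan(\varphi/2)$ and $t=\tan(\psi/2)$. For $0\le r\le6$, the expression
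$$\frac{s^r}{(1+s^2)^3}=\sin^r\frac\varphi2\,\cos^{6-r}\frac\varphi2$$
is a trigonometric polynomial in $\varphi$ of degree $\le3$. Hence
$$\frac{G(s,t)}{(1+s^2)^3(1+t^2)^3}=\sum_{|j|,|k|\le3}\gamma_{jk}\,e^{i(j\varphi+k\psi)},\tag{3.2}$$
where the $\gamma_{jk}$ depend linearly on $G$. Define
$$f_G(z)=\sum_{|j|,|k|\le3}\gamma_{jk}\,z_1^{6+j}z_2^{6+k}z_3^{6-j-k}\in\mathcal H_{18}.$$

On $X(Q)$ this form equals the right side of (3.2). Thus $f_G\in\mathcal C(Q)$ if and only if $G\ge0$ on $\mathbb R^2$. After homogenization, such polynomials $G$ form the cone $P_{3,6}$. So $P_{3,6}$ is a linear preimage of $\mathcal C(Q)$. Apply Theorem B and Lemma 3.1. □

The hypothesis holds for the tridisc. It also holds for the product of a disc and a two-dimensional ball, written as
$$\{|z_1|<1,\ |z_2|^2+|z_3|^2<2\}.\tag{3.3}$$

### 3.4. Symmetric Domains

We use the following standard facts (see [10]).

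1. A bounded symmetric domain of rank one is a Euclidean ball. A reducible domain of rank two is a product of two Euclidean balls.
2. An irreducible domain of rank two is mapped onto a Lie ball of dimension $\ge3$ by a linear map. This map is the Peirce projection associated with a maximal tripotent.
3. A domain of rank $\ge3$ is mapped onto the tridisc by a linear map. This map is the joint Peirce projection onto the span of three orthogonal minimal tripotents.

**Corollary 3.6.** *For every domain $D$ in Theorem 0.3, one of the pairs $(D,6)$, $(D,18)$ is nonrepresentable.*

**Proof.** In rank one, $D$ is a Euclidean ball of dimension $\ge3$, and Proposition 3.3 a) applies. For irreducible domains of rank two, combine Proposition 3.3 a) with Lemma 3.2.

A reducible domain of rank two other than the bidisc maps linearly onto (3.3). A domain of rank $\ge3$ maps linearly onto the tridisc. In these two cases, combine Proposition 3.5 with Lemma 3.2. □

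### 3.5. Proof of Theorems 0.2 and 0.3

Let $(D,N)$ be nonrepresentable, and let $\Phi:D\to\mathrm B_p$ be holomorphic. Consider
$$M=J_N(\Phi)\cap\mathcal H_N.$$
By Proposition 2.2, $M$ is a shadow. By Lemma 2.1, it lies in the closed unit ball of $\mathcal H_N$. Therefore it cannot contain the open unit ball, and there is
$$f\in\mathcal H_N\quad\text{with}\quad\|f\|<1,\quad f\notin J_N(\Phi).\tag{3.4}$$
Together with Corollary 3.6, this proves Theorem 0.3.

For $D=\mathrm B_m$ we can take $N=4$, by Corollary 3.4. By Lemma 1.1, the inner function $\Theta_f$ has Taylor polynomial $f$ of order $4$. By (3.4), it is not $\Phi$-characteristic. This proves Theorem 0.2. □

**Remark.** Consider the set of Taylor polynomials of order $N$ of all holomorphic functions on $D$ bounded by $1$. Its intersection with $\mathcal H_N$ is the closed unit ball. So for a nonrepresentable pair this set is not a shadow. In other words, solvability of the Carathéodory–Fejér problem is not expressed by any finite linear matrix inequality, even with auxiliary variables. □

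## 4. VON NEUMANN'S INEQUALITY

For a tuple $T=(T_1,\dots,T_n)$ of commuting nilpotent matrices, we define $\Phi(T)$ by the Taylor series of $\Phi$. The next statement says that finitely many instances of von Neumann's inequality never imply all the others.

**Theorem 4.1.** *Let $(D,N)$ be nonrepresentable, and let $\Phi:D\to\mathrm B_p$ be holomorphic. There are commuting nilpotent matrices $T_1,\dots,T_n$ of size $\binom{n+N}{n}$ and a form $f\in\mathcal H_N$ such that*
$$\|\Phi(T)\|\le1,\qquad\max_{\overline D}|f|<1<\|f(T)\|.$$

**Proof.** We use the separation argument of [1]. Take $f$ from (3.4). By Proposition 2.2, the matrix $[1]-[f]$ does not belong to the convex cone
$$\mathcal K=\{R+\Lambda(\Gamma):\ R\succeq0,\ \Gamma\succeq0\}.$$
For $W\succeq0$, put $\|h\|_W^2=\operatorname{tr}(W[h])$.

Let $W_0$ be the diagonal matrix with entries $t^{|\alpha|}$, where $t>0$. In the corresponding norm, multiplication by $z^\gamma$ has norm at most $t^{|\gamma|/2}$. Since $\|\Phi(0)\|<1$, for small $t$ there is $\kappa<1$ such that $\|\Phi h\|_{W_0}\le\kappa\|h\|_{W_0}$ for all $h$. Consequently, for some $\delta>0$,
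$$\operatorname{tr}W_0\bigl(R+\Lambda(\Gamma)\bigr)\ge\delta\,(\operatorname{tr}R+\operatorname{tr}\Gamma)\qquad(R,\Gamma\succeq0).$$
Thus $R$ and $\Gamma$ stay bounded along any convergent sequence in $\mathcal K$, and $\mathcal K$ is closed.

Choose a Hermitian $W$ such that $\operatorname{tr}(WA)\ge0$ for $A\in\mathcal K$ and $\operatorname{tr}W([1]-[f])<0$. Taking $\Gamma=0$ shows that $W\succeq0$. Adding a small multiple of $W_0$ preserves both inequalities, so we may assume that $W$ is positive definite. The two inequalities now give
$$\|\Phi h\|_W\le\|h\|_W\quad\text{for all }h\in\mathcal P_N^{\,p},\qquad\|f\|_W>\|1\|_W.$$

Let $T_i$ be multiplication by $z_i$ in the Hilbert space $(\mathcal P_N,\|\cdot\|_W)$. These operators commute and are nilpotent. The first inequality means that $\|\Phi(T)\|\le1$. Since $f(T)1=f$, the second gives $\|f(T)\|>1$. □

**Remark.** The size of the matrices does not depend on $\Phi$. It is $70$ for $\mathrm B_2$ and $1330$ for the tridisc. □
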